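\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand\AA{{\mathbb A}}
\newcommand\PP{{\mathbb P}}
\newcommand\Grkn{\mathrm{Gr}_k(\AA^n)}
\newcommand\calO{{\mathcal O}}
\newcommand\calI{{\mathcal I}}
\newcommand\calP{{\mathcal P}}
\newcommand\shift{\mathrm{I\!I\!I}}
\newcommand\sweep{\Psi}
\newcommand\defn[1]{{\bf #1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Vakil's degenerations and a ratio of minors]
{Vakil's degenerations, equivariant $K$-theory puzzles, \\ and a ratio of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson proved that the degenerations in Vakil's geometric
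  Littlewood-Richardson rule are reduced, and that their components, the
  intersections of those components, and the varieties swept out along the way
  are positroid varieties. From this he obtained a positive puzzle rule in the
  equivariant $K$-theory of Grassmannians.

  We give a short proof of these results. Inside the sweep, the ideal of a
  variety and the ideal of its degeneration differ by multiplication by one
  rational function, a ratio of minors. This determines the limit scheme and the
  equivariant $K$-class together. The varieties are cut out by four explicit
  families of rank conditions, and one submodular inequality splits each limit
  into its components.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{Shifts, sweeps, and the geometric theorem}

The base field is arbitrary. Our constructions commute with extension of scalars,
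so we take it to be algebraically closed. Varieties are reduced and irreducible.

Represent a point of $\Grkn$ by a $k\times n$ matrix $M$ of rank $k$, and put
$m=n-k$. Write $M_b$ for column $b$, and $M_{[a,b]}$ for the submatrix on columns
$a,\ldots,b$. Its \defn{nullity} is
$$ N(a,b) := (b-a+1)-\rank M_{[a,b]}, \qquad\text{with } N(a,b):=0 \text{ for } a>b. $$
An \defn{interval condition} is an inequality $N(a,b)\geq d$, imposed
scheme-theoretically by the vanishing of minors.

Let $\lambda,\mu,\nu$ be words with $m$ zeros and $k$ ones. The \defn{Schubert
variety} $X_\mu$ and the \defn{opposite Schubert variety} $X^\nu$ are\footnote{This
is the convention used in the example and the proofs in \cite{K10}; the first two
displays of that paper have the two families interchanged.}
\begin{align*}
 X_\mu &:= \{N(a,n)\geq \#\text{zeros in }\mu_a\cdots\mu_n \text{ for all } a\},\\
 X^\nu &:= \{N(1,b)\geq \#\text{zeros in }\nu_1\cdots\nu_b \text{ for all } b\}.
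\end{align*}
If $|\lambda|$ counts the pairs $a<b$ with $\lambda_a>\lambda_b$, then
$\dim X^\lambda=|\lambda|$. When $X_\mu^\nu:=X_\mu\cap X^\nu$ is nonempty it is a
\defn{Richardson variety}, of dimension $|\nu|-|\mu|$.

For $i<j$, let $u_{ij}(t)$ be the automorphism of $\Grkn$ that adds $tM_i$ to
$M_j$. The \defn{shift} $\shift_{i\to j}X$ of a closed subscheme $X$ is the flat
limit of $u_{ij}(t)X$ as $t\to\infty$. The \defn{sweep} $\sweep_{i\to j}X$ is the
closure of $\bigcup_t u_{ij}(t)X$. If a variety $X$ is \defn{$u_{ij}$-invariant},
i.e.\ preserved by every $u_{ij}(t)$, then both equal $X$.

Following Vakil \cite{V}, list the pairs $i<j$ by letting $i$ decrease from $n-1$
to $1$ and, for each $i$, letting $j$ decrease from $n$ to $i+1$. A \defn{run} is a
sequence of schemes $X_0,X_1,\ldots,X_{\binom n2}$ in which $X_0$ is a Richardson
variety and, if $(i,j)$ is the $s$th pair on the list, $X_s$ is one of the following:
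\begin{itemize}
\item the sweep $\sweep_{i\to j}X_{s-1}$;
\item an irreducible component of the shift $\shift_{i\to j}X_{s-1}$;
\item the intersection of the components of that shift, if it is reducible.
\end{itemize}
Vakil used only the second option, and proved generic reducedness. The full
statement is due to Knutson.

\begin{Theorem}[{\cite[theorem 1.1]{K10}}]\label{thm:geom}
  In every run:
  \begin{enumerate}
  \item Each shift $\shift_{i\to j}X_{s-1}$ is reduced.
  \item Each such shift has at most two components, and when it has two, their
    intersection is reduced and irreducible. The last term $X_{\binom n2}$ is an
    opposite Schubert variety.
  \item Each $X_s$ is a positroid variety.
  \end{enumerate}
\end{Theorem}

Here a \defn{positroid variety} is the closure of a stratum in the decomposition of
$\Grkn$ by the ranks of all cyclic intervals of columns. By \cite{KLS} such a
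variety is normal and Cohen-Macaulay, has rational singularities, and is cut out by
Pl\"ucker coordinates. So the $X_s$ have these properties too, though our proof
does not use them.

\subsection{Puzzles}

Cut an upward-pointing equilateral triangle of side $n$ into \defn{cells}: $n$ unit
triangles $(1,1),\ldots,(n,n)$ along the bottom, and $\binom n2$ vertical rhombi.
The rhombus $(i,j)$, $i<j$, lies Northeast of $(i,i)$ and Northwest of $(j,j)$.
Edges will be labeled by $0,1,R,K$. The \defn{right side} of a rhombus is the pair
(NE label, SE label), and its \defn{left side} is the pair (SW label, NW label).
Thus parallel edges occupy the same place in the two pairs.

A \defn{puzzle} is a labeling, with only $0$s and $1$s on the outer boundary, such
that each bottom triangle has (NW, NE, S) labels $111$, $000$, $0R1$ or $R10$, and
each rhombus with right side $\kappa\sigma$ has one of the following left sides:
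\begin{equation}\label{eq:tiles}
\begin{array}{c|ccc}
          & \sigma=0 & \sigma=1 & \sigma=R\\ \hline
 \kappa=1 & 10,\ 0R,\ R1,\ K1 & 11 & 1R\\
 \kappa=0 & 00 & 01 & 10\\
 \kappa=R & R0 & 10 & \text{none}\\
 \kappa=K & K0 & 0R & \text{none}
\end{array}
\end{equation}
The rhombus $10\to10$ is the \defn{equivariant} one. The rhombi $10\to K1$,
$K0\to K0$, $K1\to0R$ are the \defn{top}, middle and bottom \defn{$K$-rhombi}. The
remaining ones are pairs of ordinary puzzle triangles. These are the pieces of
\cite{K10}. The two nonlocal conditions imposed there on $K$-edges hold
automatically in a completed puzzle, as we note after lemma \ref{lem:moves}.

Let $\calP_{\lambda\mu}^\nu$ consist of the puzzles whose NW, NE and S sides spell
$\lambda$, $\mu$ and $\nu$ from left to right.

\begin{Theorem}[{cf.\ \cite[theorem 1.2]{K10}}]\label{thm:bij}
  The runs from $X_\mu^\nu$ to $X^\lambda$ are in bijection with
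  $\calP_{\lambda\mu}^\nu$. The shift $\shift_{i\to j}$ changes the current variety
  exactly when the rhombus $(i,j)$ has right side $10$. In that case the left side
  $10$ records the sweep, $0R$ and $R1$ record components of the shift, and $K1$
  records the intersection of the two components.
\end{Theorem}

\subsection{The formulae, and their positivity}

The diagonal torus $T$ scales the columns of $M$, and we give the coordinate
functions on $M_b$ the weight $-y_b$. Put $x_{ij}:=\exp(y_i-y_j)\in K_T(pt)$, and
write $[X]\in K_T(\Grkn)$ for the class of $\calO_X$. The \defn{weight} $\wt(P)$ of
a puzzle is the product, over its rhombi $(i,j)$ with right side $10$, of
$$
\begin{cases}
  1-x_{ij} & \text{if the left side is } 10,\\
  x_{ij}   & \text{if the left side is } 0R \text{ or } R1,\\
  -x_{ij}  & \text{if the left side is } K1.
\end{cases}
$$
(The last factor is listed in \cite{K10} as two factors, $-1$ and $x_{ij}$.) Let
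$\varepsilon(P)$ and $\tau(P)$ count the equivariant rhombi and the top $K$-rhombi
of $P$.

\begin{Theorem}[{\cite[theorem 1.6, lemma 1.7]{K10}}]\label{thm:KT}
  For all $\mu,\nu$, we have in $K_T(\Grkn)$
  $$ [X_\mu]\,[X^\nu] \;=\; \sum_\lambda\ \sum_{P\in\calP_{\lambda\mu}^\nu}\wt(P)\,[X^\lambda]. $$
  Each $P\in\calP_{\lambda\mu}^\nu$ satisfies
  $|\nu|+\varepsilon(P)=|\lambda|+|\mu|+\tau(P)$.
\end{Theorem}

By the last equation, $(-1)^{|\nu|-|\lambda|-|\mu|}\wt(P)$ is a polynomial in the
$x_{ij}-1$ with nonnegative coefficients. This is the positivity predicted by
\cite{AGM}. The rules of \cite{KTW,KT}, and an analogue of the $K$-theory rule in
\cite{V}, are specializations.

\begin{Corollary}[{\cite[theorems 1.3--1.5]{K10}}]\label{cor:others}
  The coefficient of the class of $X_\nu$ in the product of the classes of
  $X_\lambda$ and $X_\mu$ is given as follows, with $P$ ranging over
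  $\calP_{\lambda\mu}^\nu$.
  \begin{itemize}
  \item In $K(\Grkn)$ it is $(-1)^{|\nu|-|\lambda|-|\mu|}\,\#\{P:\varepsilon(P)=0\}$.
  \item In $H_T^*(\Grkn)$ it is $\sum_{P:\,\tau(P)=0}\prod(y_j-y_i)$, the product
    being over the equivariant rhombi $(i,j)$ of $P$.
  \item In $H^*(\Grkn)$ it is $\#\{P:\varepsilon(P)=\tau(P)=0\}$.
  \end{itemize}
\end{Corollary}

Over fields other than $\mathbb C$, cohomology should be read as the Chow ring.

\subsection{Earlier proofs, and this one}

It is easy to write down some equations satisfied by a shift. The difficulty is to
show that there are no others, and to compare equivariant $K$-classes. In
\cite{K10} the possible components are found using essential sets and Bruhat
covers. Suitable $T$-fixed points, built from matchings, then show that all of them
occur and that the total space of the degeneration maps birationally to the sweep.
The $K_T$-formula uses in addition that the sweep has rational singularities. The
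sequel \cite{K14} extends the results to all interval positroid varieties (a
generality we do not pursue), by developing a theory of geometric and combinatorial
shifting. Ford's account \cite{Fo} quotes the computation of the limit scheme from
there. Rules for $K_T$ using other puzzles have since been proved with tableaux
\cite{PY} and with the Yang-Baxter equation \cite{WZJ,KZJ}; those methods do not
address theorem \ref{thm:geom}.

Here both difficulties are settled by lemma \ref{lem:ratio}, which is linear
algebra over the function field of the sweep. Its mechanism is borrowed from
liaison theory. Ratios of minors give isomorphisms between determinantal ideals in
Hartshorne's proof of Gaeta's theorem \cite[theorem 4.1]{H} and in \cite{Go}, and
such isomorphisms are used to identify Gr\"obner limits in \cite{GMN,KR}.

The second simplification is to attach varieties only to those partial puzzles in
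which the label being passed along (on the ``kink'' of \cite{K10}) is $1$. Their
equations can then be read off a single word, and the rest of the geometry consists
of a few inequalities between nullities.

The statements, the pieces, the filling order and the varieties themselves are
those of \cite{V,K10}; our sets of intervals are the ``pink dots'' of \cite{K10}.
The passage to the flag manifold in proposition \ref{prop:int} is adapted from
\cite[\S 2]{K10}, and splitting a rank locus by a dichotomy on ranks also appears
in \cite{Fo}. No result from these papers is assumed. Theorems \ref{thm:geom} and
\ref{thm:bij} rest on just two classical facts about Schubert varieties, stated
next.

\section{Interval conditions and their shifts}

For $g\in GL_{k+n}$, let $g_{st}$ be its Northwest $s\times t$ submatrix.
\begin{itemize}
\item[(F)] For a permutation matrix $\pi$, the conditions
  $\rank g_{st}\leq\rank\pi_{st}$ define a subvariety of $GL_{k+n}$ whose
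  codimension is the length $\ell(\pi)$. All of them are equalities at its general
  point \cite[\S 3]{Fu}.
\item[(R)] Any collection of upper bounds on the ranks of the $g_{st}$ defines a
  reduced subscheme of $GL_{k+n}$. Indeed, a single bound defines the empty scheme
  or the preimage of a Schubert variety in the flag manifold \cite[\S 3]{Fu}, and
  intersections of Schubert varieties are reduced \cite[theorem 3]{R}.
\end{itemize}

An \defn{interval system} $J$ is a set of $m$ nonempty subintervals of $[1,n]$ with
distinct left ends and distinct right ends. Let $d_J(a,b)$ count its members
contained in $[a,b]$, and let $\Pi_J\subseteq\Grkn$ be defined by all the
conditions $N(a,b)\geq d_J(a,b)$.

\begin{Proposition}\label{prop:int}\
  \begin{enumerate}
  \item Every subscheme of $\Grkn$ defined by interval conditions is reduced.
  \item $\Pi_J$ is a positroid variety, and $N=d_J$ at its general point.
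  \item Suppose $[a,q],[i,p]\in J$ with $a<i\leq q<p$, and no $[a',b']\in J$ has
    $a<a'<i$ and $q<b'<p$. Then replacing these two intervals by $[a,p],[i,q]$
    lowers $\dim\Pi_J$ by one.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  Let $\Omega\subseteq GL_{k+n}$ be the open set of matrices whose first $n$ columns
  can be written
  $$ \begin{pmatrix} I_k&0\\0&L\end{pmatrix}\begin{pmatrix} M\\ I_n\end{pmatrix}U $$
  with $L$ lower unitriangular, $U$ invertible upper triangular, and $\rank M=k$.
  The matrices $M,L,U$ and the last $k$ columns are coordinates on $\Omega$. So the
  surjection $\varphi:\Omega\to\Grkn$ given by $M$ is smooth. The triangular factors
  do not affect the ideals of minors of Northwest submatrices. For $a\leq b$, row
  operations reduce the Northwest $(k+a-1)\times b$ submatrix of the middle factor
  to $I_{a-1}\oplus M_{[a,b]}$; for $a>b$ that submatrix has rank $b$. Hence
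  \begin{equation}\label{eq:NW}
    \rank g_{k+a-1,\,b}=b-N(a,b)\qquad(1\leq a\leq n+1,\ 1\leq b\leq n),
  \end{equation}
  and interval conditions pull back, as schemes, to Northwest rank conditions. Now
  (1) follows from (R).

  Build a permutation matrix $\pi$ by putting a $1$ at $(k+a,b)$ for each
  $[a,b]\in J$. Match the first $k$ rows in increasing order with the unused columns
  among the first $n$, and then match the remaining rows in increasing order with
  the last $k$ columns. For $b\leq n$ we get
  $\rank\pi_{k+a-1,\,b}=b-d_J(a,b)$. The other conditions in (F) follow from these
  ones, because
  $$ \rank\pi_{st}=
  \begin{cases}
    \min(s,\ \rank\pi_{kt}) & \text{if } s<k,\ t\leq n,\\
    \min(s,\ \rank\pi_{sn}+t-n) & \text{if } t>n.
  \end{cases} $$
  By \eqref{eq:NW}, then, $\varphi^{-1}(\Pi_J)$ is an open subset of the variety in
  (F). It is nonempty, since $\Pi_J$ contains the coordinate subspace whose zero
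  columns are the right ends of $J$. So $\Pi_J$ is a variety of codimension
  $\ell(\pi)$, with $N=d_J$ at its general point. Being closed, irreducible, and a
  finite union of strata of the decomposition by cyclic interval ranks, it is the
  closure of one stratum. This proves (2).

  In (3), two $1$s of $\pi$ move from the NW and SE corners of an otherwise empty
  rectangle to its other two corners. This raises $\ell(\pi)$ by one.
\end{proof}

By part (1), an equality between schemes defined by interval conditions can be
checked on points, and we will do so without further comment. The next lemma is the
only place where a limit is computed.

\begin{Lemma}\label{lem:ratio}
  Let $i<j$ and $r\geq0$. Let $Y\subseteq\Grkn$ be a $T$-invariant and
  $u_{ij}$-invariant closed subvariety on which $\rank M_{[i+1,j-1]}\leq r$ and
  $\rank M_{[i,j]}\leq r+1$. Suppose that neither of the subschemes
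  $$ X:=Y\cap\{\rank M_{[i+1,j]}\leq r\},\qquad Z:=Y\cap\{\rank M_{[i,j-1]}\leq r\} $$
  is all of $Y$. Then $\shift_{i\to j}X=Z$ as schemes, $\sweep_{i\to j}X=Y$, and
  \begin{equation}\label{eq:ratio}
    [X]=(1-x_{ij})[Y]+x_{ij}[Z].
  \end{equation}
\end{Lemma}

\begin{proof}
  Let $\widetilde Y$ be the variety of matrices representing points of $Y$, a
  locally trivial $GL_k$-bundle over $Y$. Let $\alpha$ range over the choices of
  $r+1$ rows and $r$ columns of $M_{[i+1,j-1]}$. Write $g_\alpha$ and $h_\alpha$ for
  the minors obtained by appending $M_j$ and $M_i$, respectively, as a last column.
  The $(r+1)$-minors of $M_{[i+1,j-1]}$ vanish on $\widetilde Y$, so there the
  $g_\alpha$ generate the ideal of $X$ and the $h_\alpha$ generate the ideal of $Z$.

  Since $Z\neq Y$, the matrix $M_{[i,j-1]}$ has rank $r+1$ over the function field
  of $\widetilde Y$. So $M_j$ lies in its column span, while $M_i$ is not in the
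  span of $M_{i+1},\ldots,M_{j-1}$. There is therefore a unique rational function
  $f$ with
  $$ M_j\equiv fM_i \pmod{M_{i+1},\ldots,M_{j-1}}, $$
  and $g_\alpha=fh_\alpha$ for every $\alpha$. As $X\neq Y$, we have $f\neq0$. By
  uniqueness, $f$ is $GL_k$-invariant and of $T$-weight $y_i-y_j$. Thus the ideal
  sheaves of $X$ and $Z$ in $\calO_Y$ satisfy
  $$ \calI_X=f\cdot\calI_Z. $$
  Taking classes gives $[Y]-[X]=x_{ij}([Y]-[Z])$, which is \eqref{eq:ratio}.

  The translate $u_{ij}(t)X$ is defined in $Y$ by the equations
  $g_\alpha=th_\alpha$. Dividing by $t$ and letting $t\to\infty$ shows
  $\shift_{i\to j}X\subseteq Z$. Both sides have the Hilbert polynomial of $X$: the
  left by flatness, the right by \eqref{eq:ratio} with the torus action forgotten.
  So they are equal. Finally, a general point $y\in Y$ lies on $u_{ij}(f(y))X$, so
  the sweep is $Y$.
\end{proof}

\section{The variety of a partly filled puzzle}\label{sec:states}

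\subsection{Filling by strips}\label{ssec:strips}

Fix $\mu$ and $\nu$, and let $z(a)$ be the number of zeros in
$\mu_1\cdots\mu_{a-1}$. Let $\tilde\nu$ be $\nu$ with each $0$ replaced by $R$.
\defn{Strip $i$} consists of the cells $(i,n),(i,n-1),\ldots,(i,i)$. We fill it in
that order, and take the strips in the order $i=n,\ldots,1$.

Filling can be viewed as the rewriting of a word $w\in\{0,1,R\}^n$, initially
$\tilde\nu$. In strip $i$ a \defn{carrier} $\kappa$, initially $\mu_i$, visits the
positions $b=n,\ldots,i$. At position $b$ the pair $\kappa w_b$ is overwritten
according to \eqref{eq:tiles}, and the new $w_b$ is the NW label of the cell
$(i,b)$. We require that \emph{the carrier leave position $i$ as a $1$}. This
correctly encodes the bottom triangle: the entries of \eqref{eq:tiles} with
$\sigma=\tilde\nu_i\in\{1,R\}$ and new carrier $1$ are $11\to11$, $0R\to10$,
$R1\to10$, $1R\to1R$, and they correspond to the triangles $111$, $000$, $0R1$,
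$R10$.

Each entry of \eqref{eq:tiles} preserves the number of $R$s in $w$, provided that
one subtracts $1$ whenever the carrier is $0$. So after strips $n,\ldots,a$ are
filled, $w$ has $z(a)$ letters $R$. Its first $a-1$ letters are still those of
$\tilde\nu$. Hence no puzzle exists unless
\begin{equation}\label{eq:bruhat}
  \#\text{zeros in }\nu_1\cdots\nu_{a-1}\ \leq\ z(a)\qquad\text{for all }a.
\end{equation}
If \eqref{eq:bruhat} fails then also $X_\mu^\nu=\emptyset$, because
$N(1,a-1)+N(a,n)\leq m$, and there is nothing to prove. We assume
\eqref{eq:bruhat} from now on.

\subsection{States and moves}

Given $w$, let $B$ be the set of positions of its $0$s and $C$ the set of positions
of its $R$s. Put $B(b):=|B\cap[1,b]|$ and $C(b):=|C\cap[1,b]|$. A \defn{state} is a
triple $(i,w,c)$, with $1\leq i\leq n+1$, such that
\begin{itemize}
\item $w_b=\tilde\nu_b$ for $b<i$ (so $B\subseteq[i,n]$);
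\item $|C|=z(i)$ and $|B|+|C|=m$;
\item $c\in B\cup\{n+1\}$ and $B\setminus\{c\}\subseteq[i+1,n]$.
\end{itemize}
It represents the moment in strip $i$ when exactly the positions $\geq c$ have been
visited, the word is $w$, and the carrier is $1$. A state is \defn{finished} if $B$
has no element less than $c$. Otherwise, its \defn{pivot} $j$ is the largest such
element; note $j>i$. The \defn{initial state} is $(n+1,\tilde\nu,n+1)$, and a
\defn{final state} is a finished one with $i=1$.

Each state has an interval system $J$, obtained by joining
\begin{itemize}
\item the position of the $l$th zero of $\mu$ to the $l$th element of $C$, for
  $l\leq z(i)$;
\item $i$ to $c$, if $c\leq n$;
\item $i+l$ to the $l$th element of $B\setminus\{c\}$, for each $l$.
\end{itemize}
Elements are counted from the left. The intervals of the last two kinds are
clearly nonempty. One of the first kind starts before $i$, and if it also ends
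before $i$ then it ends at the $l$th zero of $\nu$; so it is nonempty by
\eqref{eq:bruhat}.

We now define the \defn{moves} between states.

A finished state $(i,w,c)$ with $i>1$ has a single move. If $\mu_{i-1}=1$, it leads
to $(i-1,w,n+1)$. If $\mu_{i-1}=0$, put $q=\max C$; then $[i-1,q]\in J$, so
$q\geq i-1$. In this case the move leads to $(i-1,w',q)$, where $w'$ is $w$ with
$w_q$ changed to $0$. Either way the result is a state \emph{with the same $J$},
since a finished state joins $i-1+l$ to the $l$th element of $B$.

For a state with pivot $j$, let $p$ be the position of the last $1$ in
$w_1\cdots w_{j-1}$, and $q$ that of the last $R$, each taken to be $0$ if there is
no such letter. As $i<j<c$, we have $B\subseteq[i+1,n]$, and so $\max(p,q)\geq i$.
There are up to four moves, all keeping $i$ fixed:
$$
\begin{array}{c|c|c|l|c}
 \text{move} & \text{rhombus }(i,j) & \text{available if} & \text{changes to }w & \text{new }c\\ \hline
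 \sweep & 10\to10 & \text{always} & \text{none} & j\\
 0 & 10\to0R & q\geq i & w_j:=R,\ w_q:=0 & q\\
 1 & 10\to R1 & p>q & w_j:=1,\ w_p:=0 & p\\
 K & 10\to K1 & p>q\geq i & w_j:=1,\ w_p:=R,\ w_q:=0 & q
\end{array}
$$
Each leads to a state with smaller $c$. Indeed, it only permutes letters in
positions $\geq i$, and the new $B\setminus\{c\}$ is the old $B\setminus\{j\}$.

\begin{Lemma}\label{lem:moves}
  The puzzles in $\calP_{\lambda\mu}^\nu$ correspond bijectively to the sequences of
  moves from the initial state to a final state with $w=\lambda$. The rhombi with
  right side $10$ are exactly those assigned to the moves by the table above.
\end{Lemma}

\begin{proof}
  According to \eqref{eq:tiles}, the carriers behave as follows.
  \begin{itemize}
  \item A carrier $1$ passes over $1$s and $R$s, and has four options at a $0$.
  \item A carrier $0$ passes over $0$s and $1$s, changes the first $R$ to $0$, and
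    becomes $1$.
  \item A carrier $R$ passes over $0$s. The next letter must be $1$; the carrier
    changes it to $0$ and becomes $1$.
  \item A carrier $K$ passes over $0$s. The next letter must be $1$; the carrier
    changes it to $R$ and becomes $0$.
  \end{itemize}
  So from a finished state the current strip is completed in a unique way, without
  changing $w$, and the next strip is forced until its carrier is $1$. This is the
  single move. From any other state the filling is forced up to the pivot. After
  each of the four options there, it is forced again until the carrier is $1$. The
  column ``available if'' says precisely when this happens by the end of the strip,
  and the last two columns record the outcome. A final state has $|C|=z(1)=0$, so
  its word is a legal NW boundary.
\end{proof}

In particular, below a $K$-edge the carrier always meets a $1$ before any $R$, and
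meets an $R$ if the strip ends on a bottom edge labeled $1$. These are the two
nonlocal conditions of \cite{K10}.

\subsection{Equations}

Write $\Pi(i,w,c):=\Pi_J$ for the positroid variety of a state's interval system.

\begin{Lemma}\label{lem:eqns}
  The variety $\Pi(i,w,c)$ is defined by
  \begin{align}
    N(a,n)&\geq m-z(a) && (a\leq i), \tag{a}\\
    N(1,b)&\geq B(b)+C(b) && (b\leq n), \tag{b}\\
    N(i,b)&\geq B(b) && (b\leq n), \tag{c}\\
    N(i+1,b)&\geq B(b) && (b<c). \tag{d}
  \end{align}
  At its general point these are equalities, and $N(i+1,c)=B(c)-1$ if $c\leq n$.

  This variety is $u_{ij'}$-invariant for every $j'$ greater than the pivot, and for
  every $j'>i$ if the state is finished. It is $X_\mu^\nu$ for the initial state and
  $X^w$ for a final state.
\end{Lemma}

\begin{proof}
  Let $\delta_b$ be $1$ if $b\geq c$, and $0$ otherwise. Counting intervals gives
  $$ d_J(a,b)=
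  \begin{cases}
    B(b)+\max\big(0,\ C(b)-z(a)\big) & \text{if } a\leq i,\\
    \max\big(0,\ B(b)-\delta_b-(a-i-1)\big) & \text{if } a>i.
  \end{cases} $$
  So (a)--(d) are among the conditions $N\geq d_J$, and the claims about the general
  point follow from proposition \ref{prop:int}.

  For the converse we use two properties of nullity. Deleting a column lowers it by
  $0$ or $1$. Also, for $b\leq b'$, the space $\ker M_{[a,b]}$ is the intersection
  of $\ker M_{[a,b']}$ and $\ker M_{[1,b]}$ inside $\ker M_{[1,b']}$, whence
  \begin{equation}\label{eq:submod}
    N(a,b)\geq N(a,b')+N(1,b)-N(1,b').
  \end{equation}
  (This includes the case $a>b$, where the intersection is zero.) Now assume
  (a)--(d). For $a\leq i$ we have $N(a,b)\geq N(i,b)\geq B(b)$, while
  \eqref{eq:submod} with $b'=n$ and $N(1,n)=m$ gives $N(a,b)\geq B(b)+C(b)-z(a)$.
  For $a>i$, conditions (c) and (d) give $N(i+1,b)\geq B(b)-\delta_b$, and we delete
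  at most $a-i-1$ further columns. Thus $N\geq d_J$.

  The operation $u_{ij'}(t)$ preserves the rank of any set of columns that contains
  $i$ or omits $j'$. So it preserves (a), (b) and (c). In a finished state, (d) is
  vacuous. If there is a pivot $j$, then $B(b)=B(j)$ for $j\leq b<c$, so (d) need
  only be imposed for $b\leq j$. Those intervals omit every $j'>j$.

  The initial state has $B=\emptyset$, leaving (a) and (b), which define
  $X_\mu^\nu$. In a final state (a) and (d) are vacuous, while (b) and (c) both
  define $X^w$.
\end{proof}

\section{An example: $\mu=0101$, $\nu=1010$}

We take the example of \cite[\S 4]{K10}; nothing later depends on it. Write
$\Delta_{ab}=\det(M_a,M_b)$. Three forced moves lead to the state $(2,1R10,5)$, with
intervals $[1,2],[3,4]$ and variety $X=\{\Delta_{12}=\Delta_{34}=0\}$. Here $j=4$,
$p=3$ and $q=2$. Lemma \ref{lem:ratio} applies with $Y=\{\Delta_{12}=0\}$ and
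$f=\Delta_{34}/\Delta_{32}$, so the shift is
$$ \{\Delta_{12}=\Delta_{23}=0\}=\{M_2=0\}\cup\{\rank M_{[1,3]}\leq1\}. $$
All four moves are available, and they lead to six puzzles:
$$
\begin{array}{c|c|c|l}
 \text{move} & \text{new state} & \text{intervals} & \lambda \text{ and } \wt(P)\\ \hline
 \sweep & (2,1R10,4) & [1,2],[2,4] & 1010:\ 1-x_{24}\\
 0 & (2,101R,2) & [1,4],[2,2] & 1010:\ x_{24}(1-x_{12}),\quad 0110:\ x_{24}x_{12}\\
 1 & (2,1R01,3) & [1,2],[2,3] & 1001:\ x_{24}\\
 K & (2,10R1,2) & [1,3],[2,2] & 1001:\ -x_{24}(1-x_{12}),\quad 0101:\ -x_{24}x_{12}
\end{array}
$$
The total is
$$ [X]=(1-x_{14})[X^{1010}]+x_{14}\big([X^{0110}]+[X^{1001}]-[X^{0101}]\big). $$
This can be confirmed directly. On $Y=X^{1010}$ the function
$\Delta_{34}/\Delta_{13}$ has weight $y_1-y_4$, its numerator cuts out $X$, and its
denominator cuts out $X^{0110}\cup X^{1001}$. (Two of the coefficients are
misprinted in the corresponding display in \cite{K10}.)

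\section{Filling in the rhombus at the pivot}

\begin{Proposition}\label{prop:step}
  Let $(i,w,c)$ be a state with pivot $j$, and let $X=\Pi(i,w,c)$. Let
  $Y,\Pi_0,\Pi_1,\Pi_K$ be the varieties of the states reached by the moves
  $\sweep,0,1,K$, an unavailable move contributing the empty scheme. Then, as
  schemes,
  $$ \sweep_{i\to j}X=Y,\qquad \shift_{i\to j}X=\Pi_0\cup\Pi_1\neq X,\qquad
     \Pi_0\cap\Pi_1=\Pi_K. $$
  The nonempty ones among $Y,\Pi_0,\Pi_1,\Pi_K$ are distinct, of respective
  dimensions $\dim X+1$, $\dim X$, $\dim X$, $\dim X-1$. Moreover
  \begin{equation}\label{eq:step}
    [X]=(1-x_{ij})[Y]+x_{ij}\big([\Pi_0]+[\Pi_1]-[\Pi_K]\big).
  \end{equation}
\end{Proposition}

\begin{proof}
  Throughout, $B$ and $C$ refer to $w$, the word shared by $X$ and $Y=\Pi(i,w,j)$.

  \emph{The shift and the sweep.} Put $r=j-i-B(j)$, which is nonnegative because
  $B\subseteq[i+1,n]$. We read the hypotheses of lemma \ref{lem:ratio} off lemma
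  \ref{lem:eqns}. The state $(i,w,j)$ is finished or has pivot less than $j$, so $Y$
  is $u_{ij}$-invariant. Its conditions (d) at $j-1$ and (c) at $j$ say that
  $\rank M_{[i+1,j-1]}\leq r$ and $\rank M_{[i,j]}\leq r+1$. Since $B(b)=B(j)$ for
  $j\leq b<c$, the variety $X$ is cut out of $Y$ by the one condition
  $N(i+1,j)\geq B(j)$, i.e.\ $\rank M_{[i+1,j]}\leq r$. At the general point of $Y$
  we have $N(i+1,j)=N(i,j-1)=B(j)-1$, so both of these submatrices have rank $r+1$.
  Lemma \ref{lem:ratio} therefore gives \eqref{eq:ratio}, together with
  $$ \sweep_{i\to j}X=Y,\qquad \shift_{i\to j}X=Z:=Y\cap\{N(i,j-1)\geq B(j)\}. $$
  By proposition \ref{prop:int}, $Z$ is reduced. It is $u_{ij}$-invariant and $X$ is
  not, so $Z\neq X$.

  \emph{The components.} At a point of $Y$, measure the slack in (b) and (c) by the
  nonnegative integers
  $$ u(b):=N(1,b)-B(b)-C(b),\qquad v(b):=N(i,b)-B(b)\qquad(0\leq b\leq n). $$
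  Then $Z=\{v(j-1)>0\}$. For the moves that are available we have, inside $Y$,
  \begin{equation}\label{eq:slack}
  \begin{aligned}
    \Pi_0&=\{v>0\text{ on }[q,j-1]\},\\
    \Pi_1&=\{v>0\text{ on }[p,j-1],\ \ u>0\text{ on }[p,j-1]\},\\
    \Pi_K&=\{v>0\text{ on }[q,j-1],\ \ u>0\text{ on }[p,j-1]\}.
  \end{aligned}
  \end{equation}
  Indeed, each move raises the bounds in (b) and (c) by one on exactly the ranges
  shown. If $c'$ is the new value of $c$, the move also discards the conditions (d)
  of $Y$ for $c'\leq b<j$. But those follow from the raised conditions (c), by
  deleting column $i$. Move $K$ is available exactly when moves $0$ and $1$ both
  are, so \eqref{eq:slack} gives $\Pi_0\cap\Pi_1=\Pi_K$. It also gives
  $\Pi_0\cup\Pi_1\subseteq Z$.

  For the reverse inclusion, take a point of $Z$. There are two cases.
  \begin{itemize}
  \item Suppose $u(j-1)=0$. For $q\leq b<j$ we have $C(b)=C(j-1)$, so
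    \eqref{eq:submod} with $a=i$ and $b'=j-1$ reads
    $$ v(b)\geq v(j-1)+u(b)-u(j-1)>0. $$
    Since $v(i-1)=0$, this forces $q\geq i$. So move $0$ is available and the point
    lies in $\Pi_0$.
  \item Suppose $u(j-1)>0$. Whenever $w_b=0$, deleting column $b$ shows that
    $u(b-1)\geq u(b)$ and $v(b-1)\geq v(b)$. Hence $u$ and $v$ are both positive on
    $[\max(p,q),j-1]$. Recall that $\max(p,q)\geq i$. The point lies in $\Pi_1$ if
    $p>q$, and in $\Pi_0$ if $q>p$.
  \end{itemize}
  As $Z$ is reduced, $Z=\Pi_0\cup\Pi_1$ as schemes. The exact sequence
  $$ 0\to\calO_Z\to\calO_{\Pi_0}\oplus\calO_{\Pi_1}\to\calO_{\Pi_K}\to0 $$
  now turns \eqref{eq:ratio} into \eqref{eq:step}.

  \emph{The dimensions.} The variety $Y$ properly contains $X$ and is dominated by
  $\AA^1\times X$, so $\dim Y=\dim X+1$. If $\Pi_0$ and $\Pi_1$ are both nonempty,
  then neither contains the other: by lemma \ref{lem:eqns}, $u(j-1)=0$ at the
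  general point of $\Pi_0$, and $v(q)=0$ at the general point of $\Pi_1$. So in all
  cases the nonempty ones are the components of $Z$, and have dimension $\dim X$
  because $Z$ is a flat limit of $X$. Finally, the interval system of $\Pi_K$ arises
  from that of $\Pi_1$ on replacing $[a,q],[i,p]$ by $[a,p],[i,q]$, for some $a<i$.
  The intervals of $\Pi_1$ starting before $i$ end in $C$, which has no element
  strictly between $q$ and $p$. So $\dim\Pi_K=\dim\Pi_1-1$ by proposition
  \ref{prop:int}(3).
\end{proof}

\section{Proof of theorems \ref{thm:geom}--\ref{thm:KT}}

\begin{proof}[Proof of theorems \ref{thm:geom} and \ref{thm:bij}]
  Vakil's list of pairs is the order in which \S\ref{ssec:strips} fills the rhombi.
  We follow a run and a sequence of moves together, beginning with the initial state
  and its variety $X_\mu^\nu$. We claim that on reaching the pair $(i,j)$, the
  current scheme is the variety of a state $(i,w,c)$ that is either finished or has
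  pivot at most $j$.

  Moves out of finished states do not change the variety, and every state with
  $i\geq n$ is finished. This gives the claim at the first pair. Suppose that it
  holds at $(i,j)$. If $j$ is not the pivot, then the variety is $u_{ij}$-invariant
  by lemma \ref{lem:eqns}; the run must repeat it, and we keep the state. If $j$ is
  the pivot, then by proposition \ref{prop:step} the possible next terms of the run
  correspond bijectively to the available moves, and the new state has $c\leq j$.
  In both cases we now have a state that is finished or has pivot at most $j-1$.
  When $j=i+1$ it must be finished, and if $i>1$ we make its single move into strip
  $i-1$. This proves the claim, and shows that the run ends at a final state.

  Every term of the run is thus the variety of a state, hence a positroid variety.
  The last is an opposite Schubert variety by lemma \ref{lem:eqns}. Every shift
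  either equals the current variety or is described by proposition \ref{prop:step}.
  This proves theorem \ref{thm:geom}. We have also matched runs bijectively with
  sequences of moves, so lemma \ref{lem:moves} gives theorem \ref{thm:bij}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:KT}]
  The varieties $X_\mu$ and $X^\nu$ are Cohen-Macaulay \cite{R} and meet properly in
  a smooth variety. So their structure sheaves have no higher Tor sheaves (see
  \cite[lemma 1]{Br}), and $[X_\mu][X^\nu]=[X_\mu^\nu]$. Expand this class by
  applying \eqref{eq:step} at each pivot, until only final states remain. By lemma
  \ref{lem:moves} there is one term for each puzzle $P$, namely
  $\wt(P)[X^\lambda]$.

  Along the corresponding moves the dimension goes from $|\nu|-|\mu|$ to
  $|\lambda|$. By proposition \ref{prop:step} it rises by one $\varepsilon(P)$
  times, falls by one $\tau(P)$ times, and is otherwise unchanged.
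\end{proof}

\begin{proof}[Proof of corollary \ref{cor:others}]
  In each of the three theories, the required structure constant equals the
  coefficient of $[X^\lambda]$ in $[X_\mu][X^\nu]$. In $H^*$ and $H_T^*$ this holds
  because Schubert and opposite Schubert classes are dual bases. In $K(\Grkn)$ they
  are dual for the pairing $\chi(\alpha\cdot\beta\cdot[\calO(-1)])$
  \cite[\S 8]{Bu}, so both numbers equal
  $\chi([X_\lambda][X_\mu][X^\nu][\calO(-1)])$.

  Setting every $x_{ij}=1$ in theorem \ref{thm:KT} gives the formula in $K$-theory.
  For $H_T^*$, apply the equivariant Chern character. It sends $[W]$ to the
  fundamental class of $W$ plus terms of higher degree, and $1-x_{ij}$ to $y_j-y_i$
  plus terms of higher degree. The contribution of $P$ then begins in degree
  $$ \varepsilon(P)+\codim X^\lambda=\codim X_\mu^\nu+\tau(P). $$
  Comparing the parts of degree $\codim X_\mu^\nu$ gives the formula in $H_T^*$, and
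  setting every $y_i=0$ gives the one in $H^*$.
\end{proof}

\end{document}
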